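\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Pin}{P_{\rm in}}
\newcommand{\Pout}{P_{\rm out}}

\begin{document}

\title{\bf Solitons of arbitrary order and their stability in the reverse-space and reverse-space-time nonlocal discrete derivative nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Casorati determinant solutions of the reverse-space and reverse-space-time nonlocal discrete derivative nonlinear Schr\"odinger (DNLS) equations, for every order and an arbitrary seed. This gives $N$-soliton and multiple-pole solutions with necessary and sufficient conditions on their parameters. Almost every such soliton is free of collapse. We then determine exactly which bright solitons are stable under arbitrary small summable perturbations of the initial data. In the reverse-space equation they are those with simple real spectrum that satisfy finitely many Hankel matrix inequalities, and they exist for every $N$ and both signs of the nonlinearity. Every other bright soliton of either equation is unstable by finite-time blow-up.
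\end{abstract}

\section{Introduction}

The nonlocal reductions found by Ablowitz and Musslimani \cite{AM1,AM2} give integrable equations whose solitons may become singular in finite time. Their multi-solitons have been constructed by the Riemann--Hilbert method \cite{Yang} and, for the nonlocal Ablowitz--Ladik lattices, by reduction of double Casoratians \cite{DLZ}. Less is known about stability. For the continuous nonlocal NLS equation, Genoud \cite{Genoud} proved that the standing soliton is unstable by blow-up. Takaoka and Tamaki \cite{TT} showed that nearby solutions stay close to it for a long time, and Rybalko and Shepelsky \cite{RS} continued solutions beyond blow-up.

Tsuchida's semi-discrete Gerdjikov--Ivanov equation \cite{Ts1} can be written as
\begin{equation}\label{GI}
\left\{\begin{array}{l}
iq_{n,t}+(1+q_nr_n)(1-q_nr_{n+1})(q_{n+1}+q_{n-1})-2q_n=0,\\
ir_{n,t}-(1+q_nr_n)(1-q_{n-1}r_n)(r_{n+1}+r_{n-1})+2r_n=0.
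\end{array}\right.
\end{equation}
With
\begin{equation}\label{Miura}
v_n=r_{n+1}-r_n+q_nr_nr_{n+1},\qquad u_n=q_{n-1}-q_n+r_nq_nq_{n-1},
\end{equation}
the pair $(q,v)$, and likewise $(u,r)$, solves the Ablowitz--Ladik system \cite{Ts1}
\begin{equation}\label{AL}
iq_{n,t}+\rho_n(q_{n+1}+q_{n-1})-2q_n=0,\quad iv_{n,t}-\rho_n(v_{n+1}+v_{n-1})+2v_n=0,\quad \rho_n=1-q_nv_n.
\end{equation}
Multi-solitons of the unreduced equation (\ref{GI}) are known \cite{Ts2}; see \cite{AE,MZ} for related lattices. Gegenhasi and Jia \cite{GJ} imposed $r_n=\sigma q_{-n}^*$ or $r_n=\sigma q_{-n}(-t)$, where $\sigma=\pm1$. This gives the reverse-space and reverse-space-time equations
\begin{align}
&iq_{n,t}+(1+\sigma q_nq^*_{-n})(1-\sigma q_nq^*_{-n-1})(q_{n+1}+q_{n-1})-2q_n=0,\label{RS}\\
&iq_{n,t}+\big(1+\sigma q_nq_{-n}(-t)\big)\big(1-\sigma q_nq_{-n-1}(-t)\big)(q_{n+1}+q_{n-1})-2q_n=0.\label{RST}
\end{align}
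They found families of one-, two- and three-soliton solutions, observed both collapsing and nonsingular behaviour, and left the Gram and Casorati $N$-soliton solutions open.

We solve that problem and give exact answers on collapse and stability.
\begin{enumerate}
\item We find all Casorati solutions of (\ref{RS}) and (\ref{RST}). The seed is not assumed to be a sum of exponentials; the reduction forces it to be an exponential polynomial (Theorems \ref{T1} and \ref{T5}).
\item At every order the collapsing solitons form a null set. They nevertheless accumulate at every soliton of (\ref{RS}) with a non-real or multiple spectral point, and at every soliton of (\ref{RST}) of order at least two (Theorems \ref{T2} and \ref{T6}).
\item We give a necessary and sufficient condition for the nonlinear stability of a bright $N$-soliton of (\ref{RS}), and show that it can be met for every $N$ (Theorems \ref{T3} and \ref{T4}). None of these stable solitons belongs to the families of \cite{GJ}, even for $N=1$.
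\end{enumerate}

Section 2 constructs the determinant solutions of (\ref{GI}) and analyses the reductions. Sections 3 and 4 treat (\ref{RS}) and (\ref{RST}), and Section 5 discusses the results. The stability estimate is proved in Appendix A.

\section{Soliton solutions for the semi-discrete Gerdjikov--Ivanov equation (\ref{GI})}

\subsection{Casorati solutions}

Toeplitz determinants are classical tau functions of the Ablowitz--Ladik and relativistic Toda hierarchies \cite{KMZ}. We derive the identities that we need. For a sequence $\phi$ let
\[
T_k[\phi]_n=\det(\phi_{n+i-j})_{i,j=0}^{k-1},\qquad T_0=1,\quad T_{-1}=0.
\]
The Desnanot--Jacobi identity reads
\begin{equation}\label{DJ}
T_{k+1,n}T_{k-1,n}=T_{k,n}^2-T_{k,n+1}T_{k,n-1},\qquad k\ge0.
\end{equation}
If $\phi$ solves
\begin{equation}\label{lin}
i\phi_{n,t}+\phi_{n+1}+\phi_{n-1}-2\phi_n=0,
\end{equation}
then $F=T_k[\phi]$ and $G=T_{k+1}[\phi]$ satisfy
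\begin{equation}\label{bil}
i(G_{n,t}F_n-G_nF_{n,t})+G_{n+1}F_{n-1}+G_{n-1}F_{n+1}-2G_nF_n=0.
\end{equation}
For $k=0$ this is (\ref{lin}). For $k\ge1$ let $\partial_\pm$ be the derivations $\phi_m\mapsto\phi_{m\pm1}$. Put $R_i=(\phi_{n+i-j})_{j=0}^k$, $e=(1,0,\dots,0)$ and $[a,b]=\det(a,R_1,\dots,R_{k-1},b)$. Then
\[
F_n=[e,R_k],\quad \partial_+F_n=[e,R_{k+1}],\quad G_n=[R_0,R_k],\quad \partial_+G_n=[R_0,R_{k+1}],
\]
and $F_{n-1}G_{n+1}=[e,R_0][R_k,R_{k+1}]$. The Pl\"ucker relation gives $F_n\partial_+G_n-G_n\partial_+F_n=G_{n+1}F_{n-1}$. Reflection in $n$ gives the corresponding identity for $\partial_-$, and (\ref{bil}) follows.

Fix an \emph{order} $K\ge1$ and put $N=\lfloor K/2\rfloor$, $N'=K-N$. A \emph{seed} is a pair $\mu,\nu$ of solutions of (\ref{lin}), analytic on an interval $|t|<t_0$, with
\[
\nu_n=\mu_{n-1}-\mu_n\quad(K\text{ even}),\qquad \mu_n=\nu_{n+1}-\nu_n\quad(K\text{ odd}).
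\]
Define
\begin{equation}\label{cas}
q_n=\frac{g_n}{f_n},\quad r_n=\frac{h_n}{s_n},\qquad f=T_N[\mu],\quad g=T_{N+1}[\mu],\quad s=T_{N'}[\nu],\quad h=T_{N'-1}[\nu].
\end{equation}
We call the seed \emph{admissible} if no $f_n$ or $s_n$ vanishes identically in $t$. Up to the sign of $h$, the remaining bilinear equations of \cite{GJ} are
\begin{equation}\label{alg}
f_ns_n+g_nh_n=f_{n-1}s_{n+1},\qquad f_ns_{n+1}-g_nh_{n+1}=f_{n+1}s_n.
\end{equation}

For even $K$, the first is the Desnanot--Jacobi identity for the matrix with rows $R_0,R_0-R_1,\dots,R_{N-1}-R_N$, where the $R_i$ are the rows of $g_n$. The second is the same identity for the matrix with columns $C_0,C_1-C_0,\dots,C_N-C_{N-1}$, where the $C_j$ are the columns of $g_n$. For odd $K$, write $\nu_n=\phi_{n-1}-\phi_n$. Taking differences of rows and columns gives $T_k[\phi+C]=T_k[\phi]+C\,T_{k-1}[\mu]$ for constant $C$. So (\ref{alg}) is the coefficient of $C$ in the identities of order $K+1$ for $(\phi+C,\nu)$.

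By (\ref{alg}), the nonlinear coefficients in (\ref{GI}) are
\[
1-q_nv_n=f_{n+1}f_{n-1}/f_n^2,\qquad 1-u_nr_n=s_{n+1}s_{n-1}/s_n^2 .
\]
Hence, by (\ref{bil}), \emph{formula (\ref{cas}) solves (\ref{GI}) for every admissible seed}. Comparing with (\ref{DJ}), and cancelling $q_n$ and $r_n$ while the seed is indeterminate, we also get
\begin{equation}\label{uv}
v=T_{N-1}[\mu]/T_N[\mu],\qquad u=T_{N'+1}[\nu]/T_{N'}[\nu].
\end{equation}

\subsection{Solitons of order $K$}

Let $P(z)=\prod_{j=1}^K(z-z_j)$ with $P(0)P(1)\ne0$; repeated roots are allowed. For $w$ in the algebra $\mathcal A=\C[z]/(P)$, let $\langle w\rangle$ be the sum of the residues of $w/P$ at the roots of $P$. The pairing $\langle ww'\rangle$ is nondegenerate. For an invertible $c\in\mathcal A$ put
\begin{equation}\label{seed}
w_n=c\,z^ne^{\omega t},\quad \omega=i(z+z^{-1}-2),\qquad \mu_n=\langle w_n\rangle,\quad \nu_n=\langle\chi w_n\rangle,
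\end{equation}
where $\chi=(1-z)/z$ for even $K$ and $\chi=1/(z-1)$ for odd $K$. We call the resulting solution the \emph{soliton} $q[P,c]$.

Write $D_k(w)=\det(\langle wz^{i-j}\rangle)_{i,j=0}^{k-1}$, so that $f_n=D_N(w_n)$ and $g_n=D_{N+1}(w_n)$. For simple roots the Cauchy--Binet formula gives
\begin{equation}\label{sum}
D_k(w)=\sum_{|S|=k}\frac{\prod_{j\in S}w(z_j)z_j^{1-k}}{\prod_{j\in S,\ l\notin S}(z_j-z_l)},\qquad S\subset\{1,\dots,K\}.
\end{equation}
Passing from $S$ to its complement, we obtain
\begin{equation}\label{dual}
D_k(w)=(-P(0))^{-k}\Big(\prod_{j=1}^Kz_jw(z_j)\Big)D_{K-k}(z^{K-2}/w).
\end{equation}
By continuity this holds for repeated roots too. Consequently
\begin{equation}\label{mirror}
r_{-n}(-t)=q[P,\Omega/c]_n(t),\qquad \Omega=-P(0)z^{K-2}/\chi,
\end{equation}
and $s_{-n}(-t)$ is a nowhere vanishing multiple of the denominator of $q[P,\Omega/c]_n(t)$.

For $K=2N$, split simple roots into $x_j=e^{-l_j}$ and $y_j=e^{k_j}$, $1\le j\le N$, and write $P=P_xP_y$. Dividing $f$ and $g$ by the term of $f$ belonging to $\{x_1,\dots,x_N\}$ gives Hirota's $N$-soliton expansion, with the wave numbers $k_j,l_j$ of \cite{GJ}. With $\hat w=z^{1-N}w_n$, its Gram form is
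\[
q_n=\frac1{P_x(0)\det\mathcal G}\det\begin{pmatrix}\mathcal G&\big(\hat w(x_i)\big)\\ \big(\hat w(y_j)/y_j\big)&0\end{pmatrix},\qquad
\mathcal G_{ij}=\frac{\hat w(x_i)-\hat w(y_j)}{x_i-y_j}.
\]
Indeed, the bordered matrix represents the form $\langle\hat w\,ab/z\rangle$ on polynomials of degree at most $N$ in the bases $\{zP_x/(z-x_i),P_x\}$ and $\{P_y/(z-y_j),P_y\}$.

The annihilator of the polynomials of degree $<k$ under the pairing consists of those of degree $<K-k$. Therefore
\begin{equation}\label{zero}
D_k(w)=0\iff z^{1-k}wa=b\ \text{ in $\mathcal A$ for some } a\ne0,\ \deg a<k,\ \deg b<K-k.
\end{equation}
It follows that \emph{every invertible $c$ is admissible if $z_iz_j\ne1$ for $i\ne j$}. To see this, let $V\subset\mathcal A$ be a $k$-dimensional subspace. The Pl\"ucker vector of $e^{\omega t}V$ is an exponential polynomial. Along a complex ray on which one exponent dominates, $e^{\omega t}V$ tends to an $\omega$-invariant subspace. The hypothesis says that $\omega$ generates $\mathcal A$, so the limit is an ideal, generated by a divisor of $P$ of degree $K-k$. It contains no nonzero polynomial of lower degree, so by (\ref{zero}) the denominators are nonzero far along the ray.

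\subsection{The nonlocal reductions}

Let $\phi^\dagger_n(t)$ mean $\phi^*_{-n}(t)$ for (\ref{RS}) and $\phi_{-n}(-t)$ for (\ref{RST}). Both reductions then read $r=\sigma q^\dagger$. For a function of $z$ write $c^*(z)=(c(z^*))^*$. The next lemma lets us move along the chain (\ref{DJ}) even if some of its members vanish.

\begin{lemma}\label{L1}
There are sequences $Q_k(x,y)$, $k\in\Z$, with entries in $\mathcal R=\Z[x_m,y_m,(1-x_my_m)^{-1}:m\in\Z]$, such that
\[
T_{L+k}/T_L=Q_k(T_{L+1}/T_L,\,T_{L-1}/T_L)\qquad(L\ge0,\ L+k\ge-1)
\]
whenever all $T_{L,m}$ are nonzero. They commute with $n\mapsto-n$, and satisfy $Q_{-k}(x,y)=Q_k(y,x)$ and $Q_k(\sigma x,\sigma y)=\sigma^kQ_k(x,y)$.
\end{lemma}

\begin{proof}
Run the recurrence (\ref{DJ}) in both directions from two rows of indeterminates $\tau_{0,m},\tau_{1,m}$. By the Laurent property of Dodgson condensation \cite{RR}, each $\tau_{k,n}$ is an integer Laurent polynomial in the entries of any two adjacent rows. Put $Q_k=\tau_k/\tau_0$, $x=Q_1$ and $y=Q_{-1}$. Then $1-x_my_m=\tau_{0,m+1}\tau_{0,m-1}/\tau_{0,m}^2$, and the $x_m,y_m$ are algebraically independent.

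Each $Q_k$ is invariant under $\tau_{k,m}\mapsto ab^m\tau_{k,m}$. The invariant Laurent monomials in rows $0,1$ are the Laurent monomials in $x_m$ and $1-x_my_m$. Thus $Q_k$ has entries in $\mathcal R[x_m^{-1}]$, and, using rows $-1,0$, also in $\mathcal R[y_m^{-1}]$. By unique factorisation they lie in $\mathcal R$. The recurrence
\[
Q_{k+1,n}Q_{k-1,n}=Q_{k,n}^2-(1-x_ny_n)Q_{k,n+1}Q_{k,n-1}
\]
gives the symmetries. It also gives the formula for indeterminate $\phi$, which can then be specialised.
\end{proof}

Suppose that an admissible seed satisfies $r=\sigma q^\dagger$. Then $u=\sigma v^\dagger$ by (\ref{Miura}). Apply Lemma \ref{L1} over the field of meromorphic functions of $t$, using (\ref{uv}):
\begin{equation}\label{chain}
\frac{T_{N'+k}[\nu]}{T_{N'}[\nu]}=Q_k(u,r)=\sigma^kQ_{-k}(q,v)^\dagger=\sigma^k\Big(\frac{T_{N-k}[\mu]}{T_N[\mu]}\Big)^\dagger,\qquad -N'-1\le k\le N+1.
\end{equation}
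The two largest and the two smallest values of $k$ show that $T_{K+1}=0$ and $T_K\ne0$ at every site, for both $\mu$ and $\nu$.

Let $\phi=\mu$ for even $K$ and $\phi=\nu$ for odd $K$. Any $K$ consecutive vectors $(\phi_n,\dots,\phi_{n+K})$ are independent and any $K+1$ consecutive ones are dependent, so all lie in one hyperplane. Hence $P(\mathsf S)\phi=0$, where $\mathsf S$ is the shift and $P$ is monic of degree $K$. Since $T_K\ne0$, we have $P(0)\ne0$, and no recurrence of lower order holds. Differentiating and using (\ref{lin}) gives $P_t(\mathsf S)\phi=0$, so $P_t=0$.

Thus $\phi_n=\langle w(t)z^n\rangle$ with $w_t=\omega w$. Now $D_K(w)=\prod_jw(z_j)z_j^{1-K}$. The conditions $T_K[\mu]\ne0$ and $T_K[\nu]\neq0$ therefore show that $w$ is invertible and that $P(1)\ne0$. So the seed has the form (\ref{seed}).

Finally, divide the case $k=1-N'$ of (\ref{chain}) by the case $k=-N'$ and use (\ref{dual}):
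\[
\langle\chi w\rangle=\nu=\sigma\big(T_{K-1}[\mu]/T_K[\mu]\big)^\dagger=\sigma\langle\chi\Omega/w\rangle^\dagger .
\]
Equal sequences have the same minimal recurrence and the same element of $\mathcal A$. Since $\omega^*=-\omega$, we obtain
\begin{align}
P=P^*,\qquad cc^*&=\sigma\Omega\quad\text{in }\mathcal A&&\text{for (\ref{RS})},\label{cRS}\\
c^2&=\sigma\Omega\quad\text{in }\mathcal A&&\text{for (\ref{RST})}.\label{cRST}
\end{align}
Conversely, these conditions imply the reductions by (\ref{mirror}). For given $K$ the solution determines $(P,c)$, because $\mu=Q_{1-N}(q,v)/Q_{-N}(q,v)$.

We shall often deform $P$. Let $\tilde P$ be close to $P$, and real in the case (\ref{cRS}). Then $e=\sigma\tilde\Omega/(cc^*)$, respectively $e=\sigma\tilde\Omega/c^2$, is close to $1$ modulo $\tilde P$, and $\tilde c=c\sqrt e$ satisfies the constraint. So \emph{$c$ follows any small deformation of $P$ continuously}.

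\subsection{Collapse and bright solitons}

A soliton of (\ref{RS}) or (\ref{RST}) \emph{collapses} if some $q_n$, $n\in\Z$, has a pole at a real time. It is a \emph{bright $N$-soliton} if $K=2N$, if $N$ roots lie in $|z|<1$ and $N$ in $|z|>1$, and if $f_n(0)\ne0$ for all $n$.

\begin{lemma}\label{L2}
(a) A soliton collapses if and only if some $f_n$ has a real zero.

(b) Brightness is an open condition on $(P,c)$. For bright solitons, $q(0)$ decays exponentially and depends continuously on $(P,c)$ in $\ell^1$.
\end{lemma}

\begin{proof}
(a) Suppose that no $q_m$, and hence no $r_m$ or $v_m$, has a real pole. By (\ref{AL}), $\rho_{m,t}$ is $\rho_m$ times a polynomial in $q,v$. Since $\rho_m\not\equiv0$, it has no real zero. Then $1/f=Q_{-N}(q,v)$ is finite at real times. The converse is clear.

(b) $D_k(cz^n)$ is a matrix element of the $n$th power of multiplication by $z$ on $\bigwedge^k\mathcal A$. For $k=N$, the product of the outer roots is a simple, strictly dominant eigenvalue. Its contribution is the corresponding term of (\ref{sum}), by continuity also for repeated roots, and this term is nonzero. For $k=N+1$ the spectral radius is smaller. Hence $f_n(0)\neq0$ and $|q_n(0)|\le C\vartheta^n$ for large $n$, with $\vartheta<1$, locally uniformly in $(P,c)$. For $n\to-\infty$ use $z^{-1}$ and the inner roots.
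\end{proof}

Equation (\ref{GI}) is a polynomial differential equation in $\ell^1\times\ell^1$. Its solutions are unique and analytic in $t$, and they preserve both reductions. This defines the initial value problems for (\ref{RS}) and (\ref{RST}). The solution issuing from a collapsing bright soliton cannot exist for all real $t$.

\section{Soliton solutions for the reverse-space discrete DNLS equation (\ref{RS})}

\subsection{Classification}

Condition (\ref{cRS}) can be solved root by root. At a pair of non-real roots, the jet of $c$ at one root is an arbitrary invertible jet, and it determines the jet at the other. At a real root $x$ of multiplicity $m$ we need $\sigma\Omega(x)>0$. The jet is then $\sqrt{\sigma\Omega}\,e^{i\theta(z)}$, with $\theta$ any real polynomial of degree $<m$. The sign of $\Omega(x)$ is that of $z_1\cdots z_K\,x(x-1)$. Together with Section 2.3 this proves the following.

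\begin{theorem}\label{T1}
The admissible Casorati solutions (\ref{cas}) of order $K$ with $r_n=\sigma q^*_{-n}$ are exactly the admissible solitons $q[P,c]$ satisfying (\ref{cRS}). For real $P$, that condition is solvable if and only if
\begin{equation}\label{sign}
\sigma z_1\cdots z_K\,x(x-1)>0\quad\text{at every real root $x$ of }P.
\end{equation}
Its solutions $c$ then form a manifold of real dimension $K$.
\end{theorem}

The families of \cite{GJ} have $K=2,4,6$ with simple non-real roots, or $K=2,4$ with simple positive roots. Theorem \ref{T1} adds mixed spectra, negative roots, repeated roots and all other orders. By (\ref{sign}), positive roots all lie on the same side of $1$. So the families with positive roots contain no bright soliton.

\subsection{Collapse}

For $K=1$ we have $f=1$, so let $K\ge2$. Put
\[
W_n(z)=\frac{z^{2n+1}}{z-1}.
\]

We first show that collapse is exceptional. Almost every real $P$ has simple roots such that, for each $n$, the numbers $W_n(z_j)$ are not all equal. Fix such a $P$ satisfying (\ref{sign}), and regard $F=f_n(0)$ and $G=s_{-n}(0)$ as polynomials in $c_j=c(z_j)$. By (\ref{sum}) they are homogeneous of degrees $N$ and $N'$, affine in each variable, and contain every square-free monomial of their degree.

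Both are irreducible. Indeed, a factorisation would split the variables into two nonempty groups, and every monomial would contain the same number of variables from the first group. This is impossible, since $0<N,N'<K$. They are also not proportional. For odd $K$ their degrees differ, and for even $K$ the ratio of their coefficients is $\prod_{j\in S}(-W_n(z_j))$. So their common zeros have complex dimension at most $K-2$.

The manifold $cc^*=\sigma\Omega$ is totally real, being the fixed set of an antiholomorphic involution. On it $F=0$ implies $G=0$, by the statement after (\ref{mirror}). So the zeros of $F$ on it form a real analytic set of dimension at most $K-2$. Time evolution multiplies $c$ by $e^{\omega t}$ and sweeps out a null set from these zeros. Taking the union over $n$, we see that the collapsing $c$ form a null set.

Next suppose that $P$ has a non-real or repeated root. After an arbitrarily small real deformation we may assume the following. The roots are simple and not all real, with $|z_j|\neq1$, $\re z_j\ne0$ and $z_iz_j\ne1$. The lines
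\[
\ell_j(\tau)=\log|z_j|+\tau\re\omega(z_j)
\]
are distinct, no three are concurrent, and only $\ell_1$ has the largest slope. Real roots have slope zero and conjugate roots have opposite slopes, so $z_1$ is not real.

As $\tau$ increases, $\ell_1$ passes from the lowest position to the highest. Fix the $\tau$ at which it meets another line, say $\ell_2$, with exactly $N-1$ lines above them. Let $\Phi=\log z+\tau\omega$. Then $\Phi'(z_1)=z_1^{-1}\big(1+i\tau(z_1-z_1^{-1})\big)\ne0$, because $\re(z_1-z_1^{-1})\ne0$.

For large $n$ and bounded real $y,\eta$, put $t=n\tau+y$. Replace $z_1$ by $z_1+i\eta/(n\Phi'(z_1))$, and move $z_1^*$ and $c$ with it. All but two terms of (\ref{sum}) are exponentially small relative to those two. Dividing $f_n(t)$ by the one that contains $z_2$ gives
\begin{equation}\label{two}
1+C_n\exp\big((\omega(z_1)-\omega(z_2))y+im\eta\big)+o(1),
\end{equation}
locally uniformly in $(y,\eta)$. Here $|C_n|>0$ is independent of $n$. Also $m=1$, except that $\tau=0$ and $m=2$ when $z_2=z_1^*$.

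Let $C_n$ converge along a subsequence. Since $\re\omega(z_1)\ne\re\omega(z_2)$, the limit of (\ref{two}) is a map $\R^2\to\C$ with a nondegenerate zero. By the Brouwer degree, $f_n$ has a real zero for large $n$ in the subsequence, after a change of order $1/n$ in the parameters. With Lemma \ref{L2}(a) we have proved:

\begin{theorem}\label{T2}
At every order, almost every soliton of (\ref{RS}) is nonsingular on $\Z\times\R$. Every pair $(P,c)$ satisfying (\ref{cRS}) with a non-real or repeated root is a limit of pairs that give collapsing solitons of (\ref{RS}).
\end{theorem}

\subsection{Stability}

Call a bright soliton \emph{stable} if all initial data in some $\ell^1$-neighbourhood of $q(0)$ give solutions that exist for all $t\in\R$. Otherwise it is \emph{unstable by blow-up}. By Theorem \ref{T2} and Lemma \ref{L2}, a stable soliton has simple real roots, which we now assume.

Condition (\ref{sign}) at an outer root gives $\sigma P(0)>0$. Hence no root lies in $[0,1]$, and $W_n(z_j)>0$. The solutions $c$ of (\ref{cRS}) form a $2N$-dimensional torus $\mathbb T_P$, given by
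\begin{equation}\label{mod}
|c_jz_j^{n+1-N}|^2=|P(0)|\,W_n(z_j).
\end{equation}

Let $\mathcal C$ be the cone of pairs $(A,B)$ of real polynomials of degree at most $2N-2$ that are nonnegative on $\R$. Define the linear map $\mathcal E=(\mathcal E_j)_{j=1}^{2N}$ by
\[
\mathcal E_j(A,B)=B(z_j)-W_n(z_j)A(z_j).
\]
The nonnegative polynomials are those of the form $aa^*$. So (\ref{zero}) and (\ref{mod}) show that $f_n(0)$ vanishes somewhere on $\mathbb T_P$ if and only if $\ker\mathcal E$ contains a nonzero element of $\mathcal C$. By the separation theorem, there is no such element exactly when some $\sum\lambda_j\mathcal E_j$ is positive on $\mathcal C\setminus\{0\}$. Therefore \emph{$f_n(0)$ has no zero on $\mathbb T_P$ if and only if there is $\lambda\in\R^{2N}$ with}
\begin{equation}\tag{H$_n$}
\Big(\sum_j\lambda_jz_j^{k+l}\Big)_{k,l=0}^{N-1}\ \text{positive definite},\qquad
\Big(\sum_j\lambda_jW_n(z_j)z_j^{k+l}\Big)_{k,l=0}^{N-1}\ \text{negative definite}.
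\end{equation}
For large $|n|$ one term dominates (\ref{sum}), so (H$_n$) holds automatically. For $N=1$ it says that $W_n(z_1)\ne W_n(z_2)$.

Suppose that some (H$_n$) fails. We show that collapsing solitons lie arbitrarily close. This needs an argument, because the time evolution need not be dense in $\mathbb T_P$.

\medskip
Case I. $N=1$.

The two terms of $f_n$ have equal moduli, so the soliton itself collapses unless $\omega(z_1)=\omega(z_2)$. That would mean $z_2=1/z_1$. But $W_n(z_1)=W_n(1/z_1)$ forces $z_1^{4n+1}=-1$, which is impossible since $|z_1|\ne1$.

\medskip
Case II. $N\ge2$.

Take a nonzero $(A,B)\in\mathcal C\cap\ker\mathcal E$. The Laurent polynomial $U=(z-1)B-z^{2n+1}A$ vanishes at all $z_j$. It is not zero, since both its terms are nonpositive on $(0,1)$. Apply Descartes' rule to $U(z)$ and $U(-z)$. The number of nonzero real roots, with multiplicity, is at most the sum of $\min(d,2)$ over the gaps $d$ between consecutive exponents. The exponents lie in two blocks of $2N$ and $2N-1$ consecutive integers, so this sum is at most $4N-1$. Hence some $z_j$, say $z_1$, is a simple root of $U$.

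There is an interior point $(A_1,B_1)$ of $\mathcal C$ with $\mathcal E_j(A_1,B_1)=0$ for all $j\ge2$. Otherwise a nonzero functional $\sum_{j\ge2}\lambda_j\mathcal E_j$ would be nonnegative on $\mathcal C$. Testing it on $(1,0)$ and $(0,1)$ shows that $\lambda$ has entries of both signs. One sign occurs at most $N-1$ times. According as that sign is positive or negative, the functional is negative on
\[
\Big(0,\prod_{\lambda_j>0}(z-z_j)^2\Big)\qquad\text{or}\qquad\Big(\prod_{\lambda_j<0}(z-z_j)^2,\,0\Big),
\]
which is a contradiction.

For small $\epsilon>0$, the point $(A,B)+\epsilon(A_1,B_1)$ is interior to $\mathcal C$. Since the simple root of $U$ persists, this point lies in $\ker\mathcal E$ after a small real change of $z_1$.

Moreover, $\mathcal E$ is onto $\R^{2N}$. If $\lambda\ne0$ annihilated its range, both $\lambda_j$ and $\lambda_jW_n(z_j)$ would be multiples of $1/P'(z_j)$, so all $W_n(z_j)$ would be equal. But $W_n$ has at most one critical point on $\R\setminus[0,1]$, so it takes each value at most three times there. Thus $\ker\mathcal E$ varies continuously with the roots. It meets the interior of $\mathcal C$ for an open set of real spectra arbitrarily close to the given one.

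In that open set choose $\tilde P$ with rationally independent frequencies $\omega(\tilde z_j)/i$. Choose $c^0\in\mathbb T_{\tilde P}$ with $f_n(0)=0$. By Kronecker's theorem the points $c^0e^{-\omega t}$, $t\in\R$, are dense in $\mathbb T_{\tilde P}$. Each gives a collapsing soliton, and some are close to $c$.

\medskip
In both cases the soliton is unstable, by Lemma \ref{L2}. This proves (i)$\Rightarrow$(ii) in the next theorem. The implication (ii)$\Rightarrow$(iii) is proved in Appendix A, and (iii)$\Rightarrow$(i) is immediate.

\begin{theorem}\label{T3}
For a bright $N$-soliton $q=q[P,c]$ of (\ref{RS}) the following are equivalent.
\begin{enumerate}
\item[(i)] The soliton is stable.
\item[(ii)] The roots of $P$ are real and simple, and {\rm(H$_n$)} holds for every $n\in\Z$.
\item[(iii)] For every $\epsilon>0$ there is $\delta>0$ such that every solution $\tilde q$ of (\ref{RS}) with $\|\tilde q(0)-q(0)\|_{\ell^1}<\delta$ is global and satisfies
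\[
\sup_{t\in\R}\ \inf_{c'c'^*=\sigma\Omega}\big\|\tilde q(t)-q[P,c'](0)\big\|_{\ell^\infty}<\epsilon .
\]
\end{enumerate}
\end{theorem}

\subsection{Stable $N$-solitons}

Take $\sigma=1$, $z_1=-1/4$, $z_2=-4$, $c_1=-1/\sqrt5$ and $c_2=2/\sqrt5$. This gives
\[
q_n(t)=\frac{3\sqrt5}{2}\,\frac{(-1)^ne^{-25it/4}}{2\cdot4^n+4^{-n}} .
\]
As computed in Case I, $W_n(z_1)\ne W_n(1/z_1)$ for all $n$, so this one-soliton is stable.

For general $N$, choose rationally independent $e_1,\dots,e_{2N-1}>0$ and put
\[
z_j=-\epsilon^{e_j}\ \ (j\le N),\qquad z_j=1+\epsilon^{e_j}\ \ (N<j<2N),\qquad z_{2N}=2\sigma(-1)^N.
\]
Condition (\ref{sign}) holds. Fix $n$ and let $\epsilon\to0^+$. By (\ref{mod}), the modulus of the term $S$ of $f_n$ is, apart from a common factor, asymptotic to a positive constant times $\epsilon^{\sum a_je_j}$. Here $a_j\in\frac12+\Z$ if $j\in S$, and $a_j\in\Z$ otherwise. Distinct $N$-subsets therefore have distinct exponents. So for small $\epsilon$ one term exceeds the sum of the moduli of the others, everywhere on $\mathbb T_P$.

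It remains to choose $\epsilon$ independently of $n$. At $n=0$ all ratios of terms are at most $\epsilon^{-C}$, for some $C$. Each step $n\to n+1$ reduces every other term, relative to the term of the outer roots, by a factor $\epsilon^{\min e_j}$ or less. Each step $n\to n-1$ does the same relative to the term of the inner roots. So one term dominates for $|n|\ge(C+1)/\min e_j$, and only a fixed finite set of $n$ remains. Thus all (H$_n$) hold for small $\epsilon$. Stability is an open condition by Lemma \ref{L2}(b), so we obtain:

\begin{theorem}\label{T4}
For every $N\ge1$ and each $\sigma=\pm1$, the stable bright $N$-solitons of (\ref{RS}) form a nonempty open subset of the $4N$-dimensional real parameter space.
\end{theorem}

\section{Soliton solutions for the reverse-space-time discrete DNLS equation (\ref{RST})}

\subsection{Classification}

An invertible jet has exactly two square roots. Sections 2.2 and 2.3 therefore give the following.

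\begin{theorem}\label{T5}
The admissible Casorati solutions (\ref{cas}) of order $K$ with $r_n=\sigma q_{-n}(-t)$ are exactly the admissible solitons $q[P,c]$ with $c^2=\sigma\Omega$. If $P$ has $d$ distinct roots, there are exactly $2^d$ such $c$. If $z_iz_j\ne1$ for $i\ne j$, they are all admissible and give $2^d$ distinct solutions.
\end{theorem}

For three solitons, the single equation (\ref{cRST}) replaces the 126 constraints examined in \cite{GJ}.

\subsection{Collapse and instability}

For simple roots, the parameters $(z_j,c_j)$ form a complex manifold $\mathcal M$, which is a $2^K$-sheeted covering of the space of roots. Carrying $z_j$ around the point $1$ changes the sign of $c_j$ only. Hence $\mathcal M$ is connected. For fixed $n$ and $t$, the function $f_n(t)$ is not identically zero on $\mathcal M$, since (\ref{sum}) cannot vanish for all choices of signs of the $c_j$.

Consider the analytic set $\{f_n=0\}\subset\mathcal M\times\C$. By Sard's theorem, over the complement of a null subset of $\mathcal M$ it is covered by countably many local holomorphic graphs $t=t(p)$. By the preceding paragraph, no such function $t(p)$ is constant. So each is real only on a null set, and the collapsing parameters form a null set.

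For $K\ge2$, the argument leading to (\ref{two}) applies near every $(P,c)$. The roots are now free, so only $z_1$ is moved and $m=1$. With Lemma \ref{L2} we conclude:

\begin{theorem}\label{T6}
At every order $K\ge2$, the collapsing solitons of (\ref{RST}) form a dense set of measure zero. Every bright soliton of (\ref{RST}) is unstable by blow-up.
\end{theorem}

\section{Conclusion and discussion}

We have classified the Casorati solutions of (\ref{RS}) and (\ref{RST}) at every order and determined the stability of all bright solitons among them. The frequent collapse observed in \cite{GJ} is a matter of density: once $n$ is restricted to the integers, collapse occurs only on a null set of parameters.

Stable bright solitons occur only for the reverse-space equation. Their inner roots are negative, so their right tails alternate in sign from site to site. They do not survive the continuum limit of \cite{GJ}, in which all roots tend to $1$.

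The classification concerns the class (\ref{cas}) and makes no claim about, for instance, finite-gap solutions. Theorem \ref{T3} gives orbital stability from $\ell^1$ to $\ell^\infty$. Asymptotic stability, and the stability of solitons that are not bright, are not treated here.

\appendix
\section{Proof of the stability estimate in Theorem \ref{T3}}

\subsection{Direct scattering}

We use the standard direct scattering theory of (\ref{AL}); see \cite[Ch.~3]{APT} and \cite{Ts2}. Our $z$ is the square of the usual spectral parameter. Let $q,v\in\ell^1$ with all $\rho_n\ne0$, and consider
\[
\Psi_n=L_n\Psi_{n-1},\qquad L_n=\begin{pmatrix}z&q_n\\zv_n&1\end{pmatrix},\qquad Z=\diag(z,1).
\]
For $|z|=1$ the Jost solutions satisfy $\Psi_n^\pm Z^{-n}=(m_1^\pm,m_2^\pm)\to I$ as $n\to\pm\infty$. Write $\Psi^-=\Psi^+(a_{ij})$. The facts we need are these.

(S1) The functions $m_1^+,m_2^-,a_{22}$ extend analytically to $|z|<1$, and $m_1^-,m_2^+,a_{11}$ to $1<|z|\le\infty$, continuously up to the circle. These functions and $a_{12},a_{21}$ depend continuously in the supremum norm on $(q,v)\in\ell^1\times\ell^1$. The flow conserves $a_{11},a_{22},|a_{12}|$ and $|a_{21}|$.

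(S2) Put $M_n=(m_1^+,m_2^-/a_{22})$ inside the circle and $M_n=(m_1^-/a_{11},m_2^+)$ outside. With $\gamma_n=\prod_{m>n}\rho_m^{-1}$,
\begin{gather}
M_n(0)=\begin{pmatrix}\gamma_n&q_n\\0&1\end{pmatrix},\qquad M_n(\infty)=\begin{pmatrix}1&0\\v_n&\gamma_n\end{pmatrix},\label{ends}\\
M_n^{\rm in}=M_n^{\rm out}J_n,\qquad J_n=Z^n\begin{pmatrix}1&0\\-a_{21}/a_{11}&1\end{pmatrix}\begin{pmatrix}1&a_{12}/a_{22}\\0&1\end{pmatrix}Z^{-n}.\nonumber
\end{gather}
In particular, $q_n=[M_n(\infty)^{-1}M_n(0)]_{12}$.

(S3) Suppose that $a_{22}$ and $a_{11}$ each have exactly $N$ zeros, all simple and off the circle. Let $\Pin$ and $\Pout$ be the monic polynomials with these zeros. Then $\hat M_n=M_n\diag(\Pout,\Pin)$ is regular at each zero $z_j$, and
\begin{equation}\label{res}
\hat M_n(z_j)\binom{\kappa_j}{-1}=0,\qquad \kappa_j=-\frac{c_jz_j^{n+1-N}e^{\omega(z_j)t}}{\Pout(0)} .
\end{equation}
The numbers $c_j\ne0$ defined by (\ref{res}) are the norming constants. They are independent of $n$ and $t$, and by (S1) they depend continuously on the initial data.

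\subsection{The scattering data of the soliton}

Assume (ii). Let $R_n$ be the rational matrix with $R_n(\infty)=I$ for which $\hat R_n=R_n\diag(\Pout,\Pin)$ is a polynomial satisfying (\ref{res}). Each row $(a,b)$ of $\hat R_n$ is determined by the $2N$ linear equations $b(z_j)=\kappa_ja(z_j)$. By (\ref{zero}), this system is nonsingular exactly when $f_n\ne0$. Also $\det\hat R_n$ is monic of degree $2N$ and vanishes at all $z_j$, so $\det R_n=1$.

For the first row write $z^{-N}a=\sum_{j=0}^N\alpha_jz^{-j}$, with $\alpha_0=1$. Taking residues gives
\[
\sum_j\mu_{n+i-j}\alpha_j=\delta_{i0}\,b(0)/\Pin(0),\qquad 0\le i\le N.
\]
For the second row write $z^{1-N}a=\sum_{j=0}^{N-1}\alpha_jz^{-j}$. Then $\sum_j\mu_{n+i-j}\alpha_j=-\Pout(0)\delta_{i,N-1}$ for $0\le i<N$. Cramer's rule and (\ref{uv}) give
\[
R_n(0)_{12}=q_n,\qquad R_n(0)_{21}=-v_n.
\]

Put $\gamma_n=R_n(0)_{11}$, which is nonzero because $\rho_n\neq0$. The matrix $M_n=\left(\begin{smallmatrix}1&0\\v_n&\gamma_n\end{smallmatrix}\right)R_n$ satisfies (\ref{ends}). By (\ref{res}), $M_nZM_{n-1}^{-1}$ has no finite poles. Its behaviour at $0$ and $\infty$ shows that it equals $L_n$.

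Regard $\kappa=(\kappa_j)$ as a point of $(\C\mathbb P^1)^{2N}$. As $n\to+\infty$, it tends to $0$ at the inner roots and to $\infty$ at the outer roots. As $n\to-\infty$ the opposite happens. At both limit points the linear system, written in homogeneous coordinates, is nonsingular. Its solutions there are $R=I$ and $R=\diag(\Pin/\Pout,\Pout/\Pin)$, respectively. Hence $M_nZ^n=\Psi_n^+$, and the soliton has
\[
a_{12}=a_{21}=0,\qquad a_{11}=\Pout/\Pin,\qquad a_{22}={\rm const}\cdot\Pin/\Pout,
\]
with norming constants $c_j=c(z_j)$.

The points $\kappa$ arising from all $n\in\Z$ and all points of $\mathbb T_P$, together with the two limit points, form a compact set $\mathcal K$. By the conditions (H$_n$), the system is nonsingular on $\mathcal K$. Consequently $R^{\pm1}$, evaluated at $z=0$ or on the circle, is bounded and uniformly continuous for $\kappa$ near $\mathcal K$ and roots near the $z_j$.

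\subsection{The perturbed solution}

Let $\tilde q$ solve (\ref{RS}) with $\|\tilde q(0)-q(0)\|_{\ell^1}<\delta$, and define $\tilde v$ by (\ref{Miura}). Below, $o(1)$ refers to $\delta\to0$ and is uniform in $n$ and in $t$ throughout the interval of existence. For small $\delta$ all $\tilde\rho_n$ are nonzero. By (S1) and Rouch\'e's theorem, (S3) applies, with
\[
\tilde z_j=z_j+o(1),\qquad \tilde c_j=c_j+o(1),\qquad \tilde J_n=I+o(1).
\]

The zeros $\tilde z_j$ are real. To prove this, use Tsuchida's gauge transformation \cite{Ts1}, which for any solution of (\ref{GI}) gives $L_n=G_{n+1}^{-1}Y_nX_nG_n$ with
\[
G_n=\begin{pmatrix}1&0\\-r_n&1\end{pmatrix},\qquad X_n=\begin{pmatrix}z+q_nr_n&q_n\\(1-z)r_n&1\end{pmatrix},\qquad Y_n=\diag(1,1-q_nr_{n+1}).
\]
Hence $(a_{ij})=\lim_{m\to\infty}Z^{-m}\Pi_mZ^{-m-1}$ on the circle, where $\Pi_m=X_mY_{m-1}X_{m-1}\cdots Y_{-m}X_{-m}$. Let $\Gamma=\diag(\sigma(1-z),1)$. The reduction gives $X_n^*=\Gamma^{-1}X_{-n}^T\Gamma$ and $Y_n^*=Y_{-n-1}$, where $*$ acts on the coefficients. So $\Pi_m^*=\Gamma^{-1}\Pi_m^T\Gamma$, and therefore $a_{11}^*=a_{11}$ and $a_{22}^*=a_{22}$. Each $\tilde z_j$ is the only zero in a small disc about the real point $z_j$, so it is real.

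It follows that $c_j'=c_je^{\omega(\tilde z_j)t}$ defines a point $c'\in\mathbb T_P$ for every real $t$. The perturbed point $\tilde\kappa$ at $(n,t)$ is within $o(1)$, in the chordal metric, of the point of $\mathcal K$ given by $n$ and $c'$. For bounded $n$ this is clear, and for large $|n|$ both are near the same limit point. So the rational matrix $\tilde R_n$ built from the perturbed data exists, $\tilde R_n^{\pm1}$ is uniformly bounded at $0$ and on the circle, and
\[
\tilde R_n(0)_{12}=q[P,c']_n(0)+o(1).
\]

We finish with the usual small-norm argument. Put $E=\tilde M_n(\infty)^{-1}\tilde M_n\tilde R_n^{-1}$. By (\ref{res}) it has no poles, and $E(\infty)=I$. On the circle,
\[
(E^{\rm in}-I)-(E^{\rm out}-I)=E^{\rm out}\big(\tilde R_n\tilde J_n\tilde R_n^{-1}-I\big).
\]
The first term on the left has only nonnegative Fourier modes, and the second has only negative ones. They are therefore orthogonal, and each has $L^2$ norm at most $o(1)(1+\|E^{\rm out}-I\|_{L^2})$. So both norms are $o(1)$, and $E(0)=I+o(1)$. Hence
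\[
\tilde q_n(t)=[E(0)\tilde R_n(0)]_{12}=q[P,c']_n(0)+o(1).
\]
In particular, $\|\tilde q(t)\|_{\ell^\infty}$ stays bounded. By (\ref{RS}) and Gronwall's inequality, $\|\tilde q(t)\|_{\ell^1}$ then grows at most exponentially. So the solution is global, and (iii) holds. \qed

\end{document}
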